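\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\bO}{\mathbb O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Product Forms of the $RO(G)$-Graded Serre Spectral Sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kronholm's $RO(G)$-graded Serre spectral sequence is placed in a larger
family, defined for all compact Lie groups. When the cohomology of the fiber
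is free on generators whose degrees satisfy an ordering condition, we obtain a
spectral sequence that starts from the tensor product of the $RO(G)$-graded
cohomologies of base and fiber. For $G=\Z/2$ the condition is sharp among local
systems of modules, and there is a fibration, with base and fiber of free
cohomology, for which no such spectral sequence exists. We also prove a
projective bundle formula that needs no connectivity of the base.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bredon cohomology \cite{Bredon} with coefficients in a Mackey functor $M$
extends to a theory $H^\star(-;M)$ graded on $RO(G)$ \cite{LMM}. Moerdijk and
Svensson \cite{MS} constructed a Serre spectral sequence for the integer-graded
theory. Kronholm \cite[Theorem 3.1]{Kro} carried it over to the larger grading:
for a finite group $G$, a $G$-fibration $f\colon E\ra X$ and $V\in RO(G)$,
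there is a spectral sequence
\begin{equation}\label{eq:kro}
E_2^{p,q}=H^p(X;\cH^{V+q}(f;M))\Rightarrow H^{V+p+q}(E;M).
\end{equation}
Shulman \cite{Shulman} studied it in connection with classifying spaces. The
most general version known to us comes from the Atiyah--Hirzebruch spectral
sequences of Costenoble and Waner (\cite{CW}, \cite[Theorem 1.12]{CW2}). These
allow compact Lie groups, and allow the base to be graded on representations of
$G$ or of the fundamental groupoid.

All of these lack the feature that makes the classical spectral sequence easy
to use: they do not start from the cohomology of the base tensored with that of
the fiber. Each row has a single system of Mackey functors as coefficients,
whereas one free generator of $H^\star(F)$ contributes many. Take $G=\Z/2$ and
$M=\underline{\Z/2}$. In weight $r\geq0$, the sequence \eqref{eq:kro} for the
identity of a based space has $r+1$ rows. Moving the weight to the base repairs
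this example, but not the product $X\times S^{p,q}$ with $q\geq3$. There,
whichever weight is left on the fiber, one of the two copies of $H^\star(X)$ is
cut into several rows.

The purpose of this paper is to supply the missing product form and to find its
limits. We first enlarge \eqref{eq:kro}. Write $|\alpha|$ and $|\alpha^H|$ for
the dimensions of $\alpha\in RO(G)$ and of its $H$-fixed part. A
\emph{perversity} $\varphi$ prescribes how many dimensions $\varphi_q(H)$ of
the $H$-fixed part of the fiber are admitted by the $q$th row. It determines
local systems of spectra $\cH^q_\varphi(f;M)$. The following appears as Theorem
\ref{thm:ss}.

\begin{thm*}
Let $G$ be a compact Lie group. For every $G$-fibration $f\colon E\ra X$,
Mackey functor $M$ and perversity $\varphi$, there is a natural, strongly
convergent spectral sequence
\[E_2^{\alpha,q}=H^\alpha(X;\cH^q_\varphi(f;M))\Rightarrow H^{\alpha+q}(E;M),
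\qquad \alpha\in RO(G),\ q\in\Z.\]
These spectral sequences have pairings, and their coefficients are constant if
$X$ is equivariantly $1$-connected. The choice $\varphi_q(H)=q+|V^H|$,
$\alpha=V+p$ gives \eqref{eq:kro}.
\end{thm*}

The gain comes from letting different fixed sets advance at different rates. The
main result, contained in Theorem \ref{thm:product}, uses constant coefficients
$\underline k$ for any commutative ring $k$.

\begin{thm*}
Let $G$ be a compact Lie group and $F\ra E\ra X$ a $G$-fibration with $X$
equivariantly $1$-connected. Suppose the cohomology of $F$ has a basis in
degrees $\alpha_1,\alpha_2,\dots$ such that
\begin{equation}\label{eq:ordered}
|\alpha_i|\leq|\alpha_j|\quad\text{and}\quad|\alpha_i^H|\leq|\alpha_j^H|+2
\qquad\text{for all $i<j$ and all $H\leq G$.}
\end{equation}
Then there is a strongly convergent spectral sequence of $H^\star(X)$-modules
\[H^\star(X)\otimes_{H^\star(pt)}H^\star(F)\Rightarrow H^\star(E).\]
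\end{thm*}

This spectral sequence collapses for products. Simple connectivity can be
weakened to connectivity and trivial monodromy. Under a further numerical
condition one gets a spectral sequence of algebras (Theorem \ref{thm:mult}).
That condition holds for the fibers $S^V$ and $\Omega S^{V+1}$ when $V^G\neq0$.
For $G=\Z/2$ and $k=\Z/2$ it also holds for the projective space of every real
representation, and for complex flag manifolds with the conjugation action.

One might expect \eqref{eq:ordered} to be an artifact of the proof. Theorems
\ref{thm:sharp} and \ref{thm:nogo} show that it is not.

\begin{thm*}
Let $G=\Z/2$ and $k=\Z/2$.
\begin{enumerate}
\item Let $N$ be a finite free $H\underline k$-module. The product form holds
for all local systems with fiber $N$, over all equivariantly $1$-connected
bases, if and only if the generators of $N$ can be ordered as in
\eqref{eq:ordered}.
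\item There is a fibration $F\ra E\ra X$, where $X$ is equivariantly
$1$-connected and both $X$ and $F$ are finite complexes with free cohomology,
such that in some degree $H^\star(E)$ has larger dimension than
$H^\star(X)\otimes_{H^\star(pt)}H^\star(F)$.
\end{enumerate}
\end{thm*}

Thus the constant $2$ in \eqref{eq:ordered} cannot be raised to $3$ for local
systems. The fibration in (2) shows that it cannot be raised to $6$ for
fibrations of spaces; for these we do not settle the values $3$, $4$ and $5$.
When \eqref{eq:ordered} fails, Theorem \ref{thm:corrected} gives a product form
with explicit correction terms. It applies to every fiber that is a finite
$\mathrm{Rep}(\Z/2)$-complex.

Kronholm's application of \eqref{eq:kro} was to the projective bundle of a
$\Z/2$-vector bundle over an equivariantly $1$-connected base. He showed that
all differentials come from the identity fibration \cite[Theorem 5.1]{Kro}.
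Theorem \ref{thm:proj} drops the connectivity and determines the module
structure.

\begin{thm*}
Let $\xi$ be a real $\Z/2$-vector bundle of rank $n$ over any $\Z/2$-CW complex
$X$, with fiber $\R^{n,m}$ at every fixed point. With $\underline{\Z/2}$
coefficients,
$H^\star(\bP(\xi))\cong H^\star(X)\otimes_{H^\star(pt)}H^\star(\bP(\R^{n,m}))$
as $H^\star(X)$-modules.
\end{thm*}

Two ideas are borrowed. Filtrations of $G$-spectra by the connectivity of
geometric fixed points generalize the slice filtration of \cite{HHR}, and are
due to Hill and Yarnall \cite{HY} and Wilson \cite{Wilson}. The first theorem
is a formal consequence of applying them fiberwise. The closest precedent for
the second theorem is Tanania's Serre-type spectral sequence in motivic
cohomology \cite{Tanania}, which builds on work of Smirnov and Vishik
\cite{SV}. The induction in Lemma \ref{lemma:spread} is theirs. In their
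setting the generators can always be ordered, because motivic cohomology
vanishes in negative weights. Equivariant cohomology does not, and this accounts
for both \eqref{eq:ordered} and the counterexample.

Notation is fixed in Section \ref{sec:prelim}. The spectral sequences are built
in Section \ref{sec:ss} from four lemmas, whose proofs are deferred to Section
\ref{sec:homotopical}. Section \ref{sec:proj} treats projective bundles, and
Section \ref{sec:unordered} treats fibers that violate \eqref{eq:ordered}.

\section{Preliminaries}\label{sec:prelim}

Let $G$ be a compact Lie group. Subgroups are closed, $e$ is the trivial
subgroup, and $G$-spaces are replaced by $G$-CW complexes when necessary. A
$G$-space is equivariantly connected, or $1$-connected, if all of its fixed
sets are nonempty and have that property.

We work in the $\infty$-category of genuine $G$-spectra and write $\Hom$ for
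the function $G$-spectrum. A $G$-spectrum $Z$ is \emph{$n$-connective} if
$\pi_m^HZ=0$ for all $H$ and all $m<n$. By isotropy separation, this holds if
and only if every geometric fixed point spectrum $\Phi^HZ$ is $n$-connective.
We write $Z\leq n$ if $\pi^H_mZ=0$ for all $H$ and all $m>n$. In that case
every map to $Z$ from an $(n+1)$-connective spectrum is null.

Let $R$ be a connective commutative ring $G$-spectrum. A \emph{local system}
$L$ of $R$-modules on $X$ is a homotopy coherent family of $R$-modules $L_x$ in
$H$-spectra, indexed by the orbits $x\colon G/H\ra X$ and compatible with
restriction. These form an $\infty$-category $\Loc_R(X)$, the limit of the
module categories over all $x$. For this theory of parametrized spectra see
\cite{MaySig} and \cite{Cnossen}. We use the following standard facts.
\begin{enumerate}
\item Equivalences, colimits and smash products are computed at each $x$.
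\item The constant system functor $Z\mapsto Z_X$ has a lax monoidal right
adjoint $\Gamma(X;-)$. It commutes with restriction to subgroups and turns
homotopy colimits in $X$ into limits. On an orbit $x$ one has
$\Gamma(G/H;L)^G=L_x^H$. Hence $\Gamma(X;L)\leq n$ if $L_x\leq n$ for all $x$.
\item A $G$-fibration $f\colon E\ra X$ and a Mackey functor $M$ give a local
system $L(f;M)$ with fibers $\Hom(E_{x+},HM)$ and with
$\Gamma(X;L(f;M))=\Hom(E_+,HM)$.
\end{enumerate}
We put $H^\alpha(X;L)=\pi_{-\alpha}^G\Gamma(X;L)$ and define relative groups in
the usual way. Pullbacks of $L$ are again called $L$.

Let $k$ be a commutative ring and $R=H\underline k$. A \emph{basis} for the
cohomology of $F$ is a finite or infinite sequence of classes
$y_i\in H^{\alpha_i}(F;\underline k)$ inducing an equivalence
\[\bigoplus_i\Sigma^{-\alpha_i}R\ra\Hom(F_+,R).\]
In the infinite case we also require $\min_H|\alpha_i^H|\ra\infty$. Given a
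basis,
\[H^\star(X)\otimes_{H^\star(pt)}H^\star(F)=\bigoplus_iH^{\star-\alpha_i}(X)\,y_i.\]

In Sections \ref{sec:proj} and \ref{sec:unordered}, and for the rest of this
section, $G=\Z/2$ and $R=H\underline{\Z/2}$. Let $\sigma$ be the sign
representation. The bidegree $(p,q)$ stands for $\R^{p,q}=(p-q)+q\sigma$. Its
\emph{weight} is $q$ and its \emph{coweight} is $p-q$. As a vector space,
$H^{*,*}(pt)$ has basis
\[\rho^a\tau^b\in H^{a,a+b},\qquad
\frac{\theta}{\rho^a\tau^b}\in H^{-a,-2-a-b}\qquad(a,b\geq0),\]
where $\rho$ and $\tau$ act as the notation suggests and classes of the second
kind multiply to zero \cite{DuggerKR}. In particular $H^{*,-1}(pt)=0$. The
cofiber sequence $G_+\ra S^0\ra S^\sigma$ shows that a class is divisible by
$\rho$ exactly when its underlying nonequivariant class is zero. It also shows
that bigraded homotopy groups detect equivalences. So a finite
$H^{*,*}(pt)$-module basis is a basis in the above sense. Every finite
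$\mathrm{Rep}(\Z/2)$-complex has one \cite{Free,HM}.

If $Y$ is a free $G$-space then $H^{p,q}(Y)=H^p_{sing}(Y/G)$, where singular
cohomology has coefficients in $\Z/2$. Here $\tau$ acts as $1$, and $\rho$ acts
as the generator $t$ of $H^1_{sing}(BG)$. In particular
$H^{*,*}(EG)=\tau^{-1}H^{*,*}(pt)$.

Let $R/\tau$ be the cofiber of $\tau\colon\Sigma^{0,-1}R\ra R$. Its underlying
spectrum is zero, and its fixed point spectrum is $H\Z/2$ because
$H^{*,-1}(pt)=0$. Therefore
\begin{equation}\label{eq:modtau}
R/\tau\leq0,\qquad\Sigma^\sigma R/\tau\simeq R/\tau,\qquad
H^{p,q}(X;R/\tau)=H^{p-q}_{sing}(X^G).
\end{equation}

\section{Construction of the Spectral Sequences}\label{sec:ss}

We leave the base alone and filter the local system $L(f;M)$.

A \emph{perversity} on $X$ is a sequence $(\varphi_q)_{q\in\Z}$ of
integer-valued functions on the isomorphism classes of objects
$x\colon G/H\ra X$ of the fundamental groupoid, such that
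\[\varphi_q\leq\varphi_{q+1}\leq\varphi_q+1\]
and $\varphi_q\ra\pm\infty$ uniformly as $q\ra\pm\infty$. When $\varphi_q(x)$
depends only on $H$ we write $\varphi_q(H)$. This is automatic if $X$ is
equivariantly connected.

For $K\leq H$ let $x_K$ be the composite $G/K\ra G/H\ra X$. Let $\cC_q(x)$ be
the class of $R$-modules $Z$ in $H$-spectra such that $\Phi^KZ$ is
$(-\varphi_q(x_K))$-connective for all $K\leq H$. Let $\cC_q(x)^\perp$ be the
class of modules that receive only null maps from $\cC_q(x)$. By Lemma
\ref{lemma:filt}, every local system has a natural filtration
\[\cdots\ra P_{q-1}L\ra P_qL\ra\cdots\ra L\]
with $(P_qL)_x\in\cC_q(x)$ and $(L/P_qL)_x\in\cC_q(x)^\perp$. Put
$\gr_qL=P_qL/P_{q-1}L$. Taking $R$ to be the sphere spectrum, define
\[\cH^q_\varphi(f;M)=\Sigma^q\gr_qL(f;M).\]

\begin{thm}\label{thm:ss}
Let $f\colon E\ra X$ be a $G$-fibration, $M$ a Mackey functor and $\varphi$ a
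perversity on $X$. There is a strongly convergent spectral sequence
\[E_2^{\alpha,q}(\varphi,M)=H^\alpha(X;\cH^q_\varphi(f;M))
\Rightarrow H^{\alpha+q}(E;M),\]
with $d_r\colon E_r^{\alpha,q}\ra E_r^{\alpha+r,q-r+1}$, natural in $f$ and
$M$. It has the following properties.
\begin{enumerate}
\item If $\varphi_a+\varphi'_b\leq\varphi''_{a+b}$ for all $a$ and $b$, there
is a pairing of spectral sequences
$E_r(\varphi,M)\otimes E_r(\varphi',M')\ra E_r(\varphi'',M\Box M')$ converging
to the cup product.
\item If $X$ is equivariantly $1$-connected, then the systems
$\cH^q_\varphi(f;M)$, and their pairings in (1), are constant.
\item If $G$ is finite and $\varphi_q(H)=q+|V^H|$, then $E_2^{V+p,q}$ is the
group $H^p(X;\cH^{V+q}(f;M))$ of \eqref{eq:kro}.
\end{enumerate}
\end{thm}

\begin{proof}
Let $L=L(f;M)$. Take the spectral sequence of the filtered $G$-spectrum
$\Gamma(X;P_\bullet L)$, and call its first page $E_2$. Spaces have no
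cohomology in negative integer degrees, so $L_x\leq0$ for all $x$. By Lemma
\ref{lemma:filt}(3), $P_qL=0$ for $q\ll0$. The same lemma shows that, for any
$n$, we have $\Gamma(X;L/P_qL)\leq-n$ once $q$ is large. Since $S^{-\beta}$ is
bounded below, $H^\beta(X;P_qL)\ra H^\beta(E;M)$ is an isomorphism for fixed
$\beta$ and $q\gg0$. This gives strong convergence. Naturality, with the
perversity pulled back along the map of bases, follows from that of $P_\bullet$.

For (1), the fiberwise cup product is a map
$L(f;M)\wedge L(f;M')\ra L(f;M\Box M')$. It lifts to a map of filtered objects
by Lemma \ref{lemma:filt}(4). Applying $\Gamma(X;-)$ gives a pairing of
filtered spectra, hence of spectral sequences \cite{DuggerMult}.

For (2), choose $x\in X^G$ and let $Q_q=(\gr_qL)_x$, which lies in $\cC_q(x)$.
Lemma \ref{lemma:filt}(2) gives $\Hom(Q_q,Q_q)\leq0$. By Lemma
\ref{lemma:extend}, the identity of $Q_q$ extends to a map $(Q_q)_X\ra\gr_qL$.
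This is an equivalence, because every orbit in $X$ is isomorphic to some $x_H$.
In the situation of (1), $Q_a\wedge Q'_b$ lies in $\cC''_{a+b}(x)$. The same
two lemmas then show that a map $(Q_a\wedge Q'_b)_X\ra(Q''_{a+b})_X$ is
determined by its value at $x$. So the pairings are constant.

For (3), a spectrum $Z$ lies in $\cC_q(x)$ exactly when $\Sigma^VZ$ is
$(-q)$-connective. Thus $\Sigma^VP_\bullet L$ is the fiberwise Whitehead
filtration of $\Sigma^VL$, and $\Sigma^V\cH^q_\varphi(f;M)$ is the system of
Eilenberg--MacLane spectra on $\cH^{V+q}(f;M)$. The space $X$ is the homotopy
colimit of its category $\Delta_G(X)$ of equivariant simplices
\cite[Lemma 4.4]{Kro}. Hence $E_2^{V+p,q}$ is the $p$th derived limit of
$\cH^{V+q}(f;M)$ over $\Delta_G(X)^{op}$, which is the Bredon cohomology with
local coefficients of \cite{MS}.
\end{proof}

For the rest of this section $R=H\underline k$, and cohomology has coefficients
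in $\underline k$.

\begin{thm}\label{thm:product}
Let $X$ be equivariantly connected, and let $f\colon E\ra X$ be a $G$-fibration
with fiber $F$ over $x\in X^G$. Suppose the cohomology of $F$ has a basis
$y_i\in H^{\alpha_i}(F)$ satisfying \eqref{eq:ordered}. Suppose also that, for
each $H$, the group $\pi_1(X^H,x)$ fixes the images of the $y_i$ in the
$H$-equivariant cohomology of $F$. Then there is a strongly convergent spectral
sequence of $H^\star(X)$-modules
\[\bigoplus_iH^{\star-\alpha_i}(X)\,y_i
=H^\star(X)\otimes_{H^\star(pt)}H^\star(F)\Rightarrow H^\star(E),\]
whose differentials raise the total degree by $1$ and lower the index $i$. It
collapses if every $y_i$ extends to $E$.
\end{thm}

\begin{proof}
Let $L=L(f;\underline k)$, and filter $N=L_x$ by
$N_i=\bigoplus_{j\leq i}\Sigma^{-\alpha_j}R$. Then
\[\pi_m^H\Hom_R(N_i/N_{i-1},N/N_{i-1})
=\bigoplus_{j\geq i}[S^{m+\alpha_j-\alpha_i},R]^H.\]
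Let $m\geq1$. By \eqref{eq:ordered}, each of these spheres has underlying
dimension at least $1$, and its fixed sets have dimension at least $-1$. Lemma
\ref{lemma:vanish}, applied to the group $H$, shows that the sum is zero.

Lemma \ref{lemma:spread} now gives a filtration $0=L_0\ra L_1\ra\cdots\ra L$
whose layers are the constant systems $(\Sigma^{-\alpha_i}R)_X$. Applying
$\Gamma(X;-)$ gives a filtered $\Hom(X_+,R)$-module, and so the spectral
sequence. We have $\Sigma^{-\alpha}R\leq-\min_H|\alpha^H|$. Hence, for any $n$,
all fibers of $L/L_i$ are $\leq-n$ once $i$ is large. Convergence follows as in
Theorem \ref{thm:ss}.

An extension of $y_i$ to $E$ is a map $(\Sigma^{-\alpha_i}R)_X\ra L$. By the
uniqueness in Lemma \ref{lemma:extend}, it lifts the map
$L_i/L_{i-1}\ra L/L_{i-1}$. So the filtration splits if all the $y_i$ extend.
\end{proof}

Call a perversity \emph{multiplicative} if $\varphi_0=0$ and
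$\varphi_a+\varphi_b\leq\varphi_{a+b}$ for all $a$ and $b$.

\begin{thm}\label{thm:mult}
Let $F\ra E\ra X$ be a $G$-fibration with $X$ equivariantly $1$-connected, and
let $y_i\in H^{\alpha_i}(F)$ be a basis. Let $\varphi$ be a perversity with
$\varphi_q(e)=q$ and
\begin{equation}\label{eq:adapted}
\varphi_{|\alpha_i|-1}(H)-1\leq|\alpha_i^H|\leq\varphi_{|\alpha_i|}(H)
\qquad\text{for all $i$ and $H$.}
\end{equation}
Then the spectral sequence of Theorem \ref{thm:ss} has
\[E_2^{\alpha,q}=\bigoplus_{|\alpha_i|=q}H^{\alpha+q-\alpha_i}(X)\,y_i.\]
If $\varphi$ is multiplicative, it is a spectral sequence of algebras, and
\[E_2\cong H^\star(X)\otimes_{H^\star(pt)}\gr H^\star(F)\]
as algebras, with the usual sign rule. Here $H^\star(F)$ is filtered by the
submodules spanned by the $y_i$ with $|\alpha_i|\leq q$.
\end{thm}

\begin{proof}
The right-hand inequality in \eqref{eq:adapted} says that $\Sigma^{-\alpha_i}R$
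lies in $\cC_{|\alpha_i|}$. Let $Z$ be a $G$-spectrum in $\cC_{|\alpha_i|-1}$.
Then $\Phi^e\Sigma^{\alpha_i}Z$ is $1$-connective, and by the left-hand
inequality each $\Phi^H\Sigma^{\alpha_i}Z$ is $(-1)$-connective. Lemma
\ref{lemma:vanish} shows that $\Sigma^{-\alpha_i}R$ lies in
$\cC_{|\alpha_i|-1}^\perp$. The sum of any set of the $\Sigma^{-\alpha_i}R$ is
also their product. So Lemma \ref{lemma:filt}(1) gives
\[P_q\Hom(F_+,R)=\bigoplus_{|\alpha_i|\leq q}\Sigma^{-\alpha_i}R.\]
The additive statement now follows from Theorem \ref{thm:ss}(2).

By Lemma \ref{lemma:filt}, the construction of Theorem \ref{thm:ss} can be
carried out in $R$-modules. If $\varphi$ is multiplicative, it gives a spectral
sequence of algebras. By part (2) of that theorem, $E_2$ is the cohomology ring
of $X$ with coefficients in the graded $R$-algebra $\gr\Hom(F_+,R)$. This
algebra has homotopy ring $\gr H^\star(F)$, and each of its graded pieces is
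finite free over $R$. The external product is therefore the required ring
isomorphism.
\end{proof}

\begin{remark}
Let $V$ be a representation with $V^G\neq0$. The perversity
$\varphi_q(H)=\lfloor q|V^H|/|V|\rfloor$ is multiplicative, and it satisfies
\eqref{eq:adapted} whenever all the $\alpha_i$ are multiples of $V$. This
covers $F=S^V$ and, by the James splitting, $F=\Omega S^{V+1}$. For $G=\Z/2$
and $V=\R^{2,1}$ it covers complex flag manifolds with conjugation, whose
Schubert cells give a basis. When $G$ is finite and $V$ is the regular
representation, $P_\bullet$ is the regular slice filtration \cite{HY}.
\end{remark}

\section{Homotopical Lemmas}\label{sec:homotopical}

This section proves the four lemmas used above. Except in Lemma
\ref{lemma:vanish}, $R$ is any connective commutative ring $G$-spectrum.

\begin{lemma}\label{lemma:filt}
A perversity $\varphi$ on $X$ determines a natural filtration $P_\bullet L$ of
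each $L\in\Loc_R(X)$. It commutes with pullback and with forgetting the
$R$-module structure, and it has the following properties.
\begin{enumerate}
\item The map $P_qL\ra L$ is characterized by the conditions
$(P_qL)_x\in\cC_q(x)$ and $(L/P_qL)_x\in\cC_q(x)^\perp$ for all $x$.
\item If $Z\in\cC_q(x)$, then $\Hom_R(Z,(\gr_qL)_x)\leq0$.
\item If $\varphi_q\geq n$, then all fibers of $L/P_qL$ are $\leq-n-1$. If
$\varphi_q<0$ and all fibers of $L$ are $\leq0$, then $P_qL=0$.
\item If $\varphi_a+\varphi'_b\leq\varphi''_{a+b}$ for all $a$ and $b$, then
any map $L\wedge_RL'\ra L''$ lifts uniquely to a map of filtered objects
$P_\bullet L\wedge_RP'_\bullet L'\ra P''_\bullet L''$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $x\colon G/H\ra X$. Geometric fixed points preserve colimits, so $\cC_q(x)$
is presentable and closed under colimits and extensions. Such a subcategory is
the connective part of a $t$-structure \cite[Proposition 1.4.4.11]{HA}.

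Restriction to $K\leq H$ carries $\cC_q(x)$ into $\cC_q(x_K)$. We claim that
its left adjoint carries $Z\in\cC_q(x_K)$ into $\cC_q(x)$. Let $J\leq H$. A
$J$-CW structure on $H/K$ builds the $J$-spectrum $H_+\wedge_KZ$ from
nonnegative suspensions of conjugates of $Z$, restricted to subgroups
$J'\leq J$ and induced up to $J$. The functor $\Phi^J$ kills the terms with
$J'\neq J$. It takes the others to nonnegative suspensions of
$\Phi^{h^{-1}Jh}Z$ with $h\in H$. Since $x_{h^{-1}Jh}\cong x_J$, the claim
follows.

By adjunction, restriction also preserves the classes $\cC_q^\perp$, and so it
commutes with truncation. Every map of orbits over $X$ is an isomorphism
followed by a projection $x_K\ra x$. Hence the limit $\Loc_R(X)$ has a
$t$-structure that is computed at each $x$. Let $P_q$ be its connective cover.
This gives (1) and compatibility with pullback. The inclusions
$\cC_{q-1}\subseteq\cC_q$ give the filtration. Since $R$ is connective, both
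$R\wedge-$ and the forgetful functor preserve $\cC_q$. So the forgetful functor
commutes with $P_q$.

For (2), we have $P_{q-1}P_q=P_{q-1}$, so $(\gr_qL)_x$ lies in
$\cC_{q-1}(x)^\perp$. Since $\varphi_q\leq\varphi_{q-1}+1$, the module
$\Sigma^mZ$ lies in $\cC_{q-1}(x)$ for $m\geq1$. Both statements persist on
restriction to subgroups, and (2) follows.

For (3), if $\varphi_q\geq n$ then $\cC_q(x)$ contains
$R\wedge H/K_+\wedge S^m$ for all $m\geq-n$. If $\varphi_q<0$ then $\cC_q(x)$
consists of $1$-connective modules, so every module $\leq0$ lies in
$\cC_q(x)^\perp$.

For (4), the $q$th term of $P_\bullet L\wedge_RP'_\bullet L'$ is a colimit of
systems $P_aL\wedge_RP'_bL'$ with $a+b\leq q$. Its fibers lie in $\cC''_q$,
because geometric fixed points are monoidal. Among filtered objects with this
property, $P''_\bullet L''$ is the universal one mapping to the constant
filtered object $L''$.
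\end{proof}

The constant $2$ in \eqref{eq:ordered} comes from the next lemma.

\begin{lemma}\label{lemma:vanish}
Let $Z$ be a $G$-spectrum such that $\Phi^eZ$ is $1$-connective and $\Phi^HZ$
is $(-1)$-connective for all $H\neq e$. Then $[Z,H\underline k]^G=0$.
\end{lemma}

\begin{proof}
Smash $Z$ with the cofiber sequence $EG_+\ra S^0\ra\widetilde EG$. By
inspection of geometric fixed points, $EG_+\wedge Z$ is $1$-connective and
$\widetilde EG\wedge Z$ is $(-1)$-connective. The first has no nonzero map to
$H\underline k$. For the second, put $D=\Hom(\widetilde EG,H\underline k)$.
Since $\widetilde EG\wedge\widetilde EG\simeq\widetilde EG$, we have
$[\widetilde EG\wedge Z,H\underline k]^G=[\widetilde EG\wedge Z,D]^G$.
Integer-graded cohomology with constant coefficients is the cohomology of the
orbit space, so
\[\pi_m^HD=\widetilde H^{-m}_{sing}(\widetilde EG/H;k)
=\widetilde H^{-m-1}_{sing}(BH;k).\]
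This vanishes for $m\geq-1$, because $BH$ is connected. Thus $D\leq-2$ and
$[\widetilde EG\wedge Z,D]^G=0$.
\end{proof}

In the last two lemmas $X$ is equivariantly connected, $x\in X^G$, and
$L\in\Loc_R(X)$. Call a map $Z\ra L_x$ \emph{invariant} if, for every $H$, its
homotopy class as an $H$-map is fixed by $\pi_1(X^H,x)$.

\begin{lemma}\label{lemma:extend}
If $\Hom_R(Z,L_x)\leq0$, then every invariant map $Z\ra L_x$ extends to a map
$Z_X\ra L$, uniquely up to homotopy.
\end{lemma}

\begin{proof}
Let $D$ be the local system $\Hom_R(Z_X,L)$. All of its fibers are $\leq0$, and
the problem is to extend a class from $H^0(x;D)$ to $H^0(X;D)$. We may build
$X$ from $x$ by attaching cells $G/H\times D^m$ with $m\geq1$. Such a cell
contributes to cohomology with coefficients in $D$ only in integer degrees
$\geq m$. Upper bounds on homotopy groups pass to limits, so
\[H^0(X,x;D)=0\qquad\text{and}\qquad H^1(X,X^{(1)};D)=0.\]
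The first equation gives uniqueness, and the second reduces existence to the
$1$-skeleton. A $1$-cell of type $G/H$ is a loop in $X^H$, and the class extends
over it exactly when that loop fixes it.
\end{proof}

\begin{lemma}\label{lemma:spread}
Let $0=N_0\ra N_1\ra\cdots\ra N=L_x$ be a filtration whose layers
$Q_i=N_i/N_{i-1}$ satisfy $\Hom_R(Q_i,N/N_{i-1})\leq0$. Assume either that $X$
is equivariantly $1$-connected, or that each $Q_i\ra N/N_{i-1}$ lifts to an
invariant map $Q_i\ra N$. Then the filtration extends to a filtration
$0=L_0\ra L_1\ra\cdots\ra L$ with $L_i/L_{i-1}\simeq(Q_i)_X$.
\end{lemma}

\begin{proof}
We construct maps $L=L^0\ra L^1\ra\cdots$ whose fibers at $x$ are the
projections between the $N/N_i$. Suppose $L^{i-1}$ is given. The map
$Q_i\ra N/N_{i-1}=L^{i-1}_x$ is invariant. This is clear under the first
assumption, and holds under the second because $L\ra L^{i-1}$ is a map of local
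systems. By Lemma \ref{lemma:extend} it extends to a map $(Q_i)_X\ra L^{i-1}$.
Let $L^i$ be the cofiber, and let $L_i$ be the fiber of $L\ra L^i$.
\end{proof}

\section{Cohomology of Projective Bundles}\label{sec:proj}

From now on $G=\Z/2$ and $R=H\underline{\Z/2}$. The cohomology of the spaces
$\bP(\R^{n,m})$ was computed in \cite{Free}, and the parametrized cohomology of
the infinite projective space in \cite{BLMPT}. Tensoring a bundle with $\sigma$
does not change its projectivization, so we may assume $2m\leq n$. Put
$q_j=\min(\lceil j/2\rceil,m)$.

\begin{thm}\label{thm:proj}
Let $X$ be a $G$-CW complex and $\xi$ a real $G$-vector bundle of rank $n$ over
$X$, with fiber $\R^{n,m}$ at every fixed point, where $2m\leq n$. Then
$H^{*,*}(\bP(\xi))$ is a free $H^{*,*}(X)$-module on classes
$y_j\in H^{j,q_j}(\bP(\xi))$, $0\leq j<n$, which restrict to a basis on every
fiber.
\end{thm}

We find the classes in Borel cohomology and lift them by the usual isotropy
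separation argument. For a $G$-CW complex $Y$, a class in $H^*_{sing}(Y_{hG})$
restricts to a polynomial in $H^*_{sing}(Y^G\times BG)=H^*_{sing}(Y^G)[t]$.
Call the degree of this polynomial the \emph{$t$-degree} of the class.

\begin{lemma}\label{lemma:lift}
Let $q\geq0$. A class $b\in H^p_{sing}(Y_{hG})=H^{p,q}(EG\times Y)$ of
$t$-degree at most $q$ lifts to $H^{p,q}(Y)$. The image of any lift in
$H^{p,q}(Y;R/\tau)=H^{p-q}_{sing}(Y^G)$ is the coefficient of $t^q$.
\end{lemma}

\begin{proof}
The cofiber of $R\ra\Hom(EG_+,R)$ has zero underlying spectrum, so the theory
it represents does not distinguish $Y$ from $Y^G$. Hence $b$ lifts if its
restriction to $Y^G$ does. Now
$H^{*,q}(Y^G)=H^*_{sing}(Y^G)\otimes H^{*,q}(pt)$ maps isomorphically onto the
polynomials of degree at most $q$, by $\rho^a\tau^{q-a}\mapsto t^a$. Reduction
modulo $\tau$ picks out the coefficient of $\rho^q$.
\end{proof}

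\begin{proof}[Proof of Theorem \ref{thm:proj}]
Let $w_i$ be the Stiefel--Whitney classes of $\xi_{hG}$, and let
$z\in H^1_{sing}(\bP(\xi)_{hG})$ be that of the tautological line bundle. Then
$\sum_iw_iz^{n-i}=0$. Define
\[b_j=\begin{cases}
z^{\lceil j/2\rceil}(z+t)^{\lfloor j/2\rfloor}&\text{if }j\leq2m,\\
\sum_{i\leq j}w_iz^{j-i}&\text{if }j>2m.
\end{cases}\]
Over $X^G$ we have $\xi=\xi_+\oplus(\xi_-\otimes\sigma)$ with $\xi_-$ of rank
$m$. So each $w_i$ has $t$-degree at most $m$. The fixed set of $\bP(\xi)$ is
$\bP(\xi_+)\sqcup\bP(\xi_-)$. On these two pieces $z$ restricts to $z_+$ and
$z_-+t$, where $z_\pm$ are the nonequivariant tautological classes.

We claim that $b_j$ has $t$-degree at most $q_j$. This is immediate for
$j\leq2m$, and also on $\bP(\xi_+)$ for $j>2m$. On $\bP(\xi_-)$, for $j>2m$,
the polynomial $z^{n-j}b_j=\sum_{i>j}w_iz^{n-i}$ has degree less than $m+n-j$.
Since $z^{n-j}$ is monic of degree $n-j$ there, $b_j$ has degree less than $m$.
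This proves the claim, and Lemma \ref{lemma:lift} gives lifts
$y_j\in H^{j,q_j}(\bP(\xi))$.

The $y_j$ define a map from the constant system
$\bigoplus_j\Sigma^{-j,-q_j}R$ to the local system of the fibration
$\bP(\xi)\ra X$. It suffices to show that this is an equivalence at every orbit.
Nonequivariantly, $y_j$ restricts to $z^j$ on each fiber $\R\bP^{n-1}$, and
these classes form a basis. This settles the free orbits. It also shows that the
cofiber $C$ at a fixed point has zero underlying spectrum.

Over a fixed point we have $b_j=z^{j-m}(z+t)^m$ for $j>2m$. The fixed set of
the fiber is $\R\bP^{n-m-1}\sqcup\R\bP^{m-1}$, and the coefficient of $t^{q_j}$
in $b_j$ is
\[\begin{cases}
(z_+^i,z_-^i)&\text{if }j=2i\leq2m,\\
(0,z_-^i)&\text{if }j=2i+1<2m,\\
(z_+^{j-m},0)&\text{if }j>2m.
\end{cases}\]
These form a basis for the cohomology of the fixed set. By Lemma
\ref{lemma:lift}, $C/\tau=0$, so $\tau$ acts invertibly on $\pi_\star C$. For
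every finite $R$-module $C$ one has
$\tau^{-1}\pi_\star C=\pi_\star\Hom(EG_+,C)$, since this holds for the
bigraded suspensions of $R$. In our case the right side is zero. Hence $C=0$.
\end{proof}

\begin{remark}
Set $\varphi_q(G)=\max(\lfloor q/2\rfloor,q-m)$ for $q\geq0$,
$\varphi_q(G)=q$ for $q<0$, and $\varphi_q(e)=q$. This perversity is
multiplicative and satisfies \eqref{eq:adapted} for the degrees $(j,q_j)$. So
Theorem \ref{thm:mult} applies to every fibration with fiber $\bP(\R^{n,m})$
over an equivariantly $1$-connected base, whether or not it comes from a vector
bundle.
\end{remark}

\section{Fibers with Unordered Bases}\label{sec:unordered}

Consider a finite basis $y_i$ in bidegrees $(p_i,q_i)$, with coweights
$c_i=p_i-q_i$. List it in lexicographic order of $(p_i,c_i)$, and put
\[\ell_i=\max\bigl(\{0\}\cup\{c_i-c_j-2 : p_j>p_i\}\bigr).\]
The basis can be ordered as in \eqref{eq:ordered} exactly when every $\ell_i$
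is zero. In general the product form needs $\sum_i\ell_i$ correction terms.

\begin{thm}\label{thm:corrected}
Let $F\ra E\ra X$ be a $G$-fibration with $X$ equivariantly $1$-connected, and
suppose $H^{*,*}(F)$ has a finite basis as above. There is a spectral sequence
of $H^{*,*}(X)$-modules, converging strongly to $H^{*,*}(E)$, whose first page
in total bidegree $(p,q)$ is
\[\bigoplus_i\Bigl(H^{p-p_i,\,q-q_i-\ell_i}(X)\ \oplus
\bigoplus_{0\leq s<\ell_i}H_{sing}^{p-q-c_i+s}(X^G)\Bigr).\]
\end{thm}

\begin{proof}
Filter the $i$th summand of $\Hom(F_+,R)$ by the free modules on
$\tau^{\ell_i}y_i,\dots,\tau y_i,y_i$. The first layer is free on a generator
of coweight $c_i-\ell_i$. The others are the modules $\Sigma^{-c}R/\tau$ for
$c=c_i-\ell_i+1,\dots,c_i$, which we call torsion layers of coweight $c$.

Let $m_i=\min_{j\geq i}c_j$. This is nondecreasing in $i$, and
$c_i-\ell_i=\min(c_i,m_i+2)$ lies between $m_i$ and $m_i+2$. Give the $i$th
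free layer the label $m_i+2$, and label each torsion layer by its coweight.
Arrange all layers by increasing label, keeping the free layers in the order of
their indices. This preserves the order within each summand, so it defines a
filtration of $\Hom(F_+,R)$.

Let $Q$ and $Q'$ be layers of coweights $c$ and $c'$, with $Q$ no later than
$Q'$. Then $c\leq c'+2$, and $c\leq c'$ if $Q'$ is torsion. We check that
$\Hom_R(Q,Q')\leq0$. If both are free, this follows from Lemma
\ref{lemma:vanish} as in Theorem \ref{thm:product}. In the other cases we use
\eqref{eq:modtau}. If only $Q'$ is torsion, then
$\Hom_R(Q,Q')=\Sigma^{c-c'}R/\tau$. If only $Q$ is torsion, it is
$\Sigma^{c-c'-2}R/\tau$. If both are torsion, it is the fiber of a map
$\Sigma^{c-c'}R/\tau\ra\Sigma^{c-c'-1}R/\tau$. Each of these is $\leq0$.

By Lemma \ref{lemma:spread}, the filtration extends over $X$ with constant
layers. Their cohomology is the stated sum, by \eqref{eq:modtau}.
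\end{proof}

We now show that some correction is unavoidable. For an $R$-module $N$ write
$N^{p,q}=H^{p,q}(pt;N)$. A bar denotes an underlying nonequivariant object or
class. Let $S^m$, $m\geq2$, have the trivial action. A local system $L$ on
$S^m$ with fiber $N$ is classified by an element of
$\pi_{m-1}\mathrm{Aut}_R(N)=[\Sigma^{m-1}N,N]$. As in the Wang sequence, this
element induces the coboundary
\[N^{p,q}\ra H^{p+1,q}(S^m,*;L)=N^{p+1-m,q}.\]
When two generators violate \eqref{eq:ordered}, each can be twisted into the
other. A Whitehead product then detects the composite of the two twists.

\begin{prop}\label{prop:excess}
Let $d\geq1$ and $w\geq d+3$, and let $N=A\oplus B$. Here $B$ is free on a
generator $y_0$ of bidegree $(0,0)$. The module $A$ is finite free on a
generator $y_1$ of bidegree $(d,w)$ and possibly others, of bidegrees $(p,w)$
with $p>d$. Let $\lambda\colon\Sigma^dA\ra B$ and $\mu\colon\Sigma B\ra A$ be
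module maps with
\[\lambda(y_1)=\tau^wy_0,\qquad
\mu(y_0)=\frac{\theta}{\rho^{d+1}\tau^{w-d-3}}\,y_1.\]
Extend them by zero to $N$, and let $L$ be the local system they classify on
$W=S^{d+1}\vee S^2$. Then there is a finite, equivariantly $1$-connected
complex $X$ with free cohomology, and a based map $X\ra W$, such that
\[\dim H^{*,w-1}(X;L)\geq\dim H^{*,w-1}(X;N)+2.\]
\end{prop}

\begin{proof}
Put $r=w-1$ and $n=d+2$, so that $n\leq r$. Since $H^{*,-1}(pt)=0$, we have
$A^{*,r}=0$. Thus $N^{*,r}$ has basis $\rho^j\tau^{r-j}y_0$, $0\leq j\leq r$,
and both $\lambda$ and $\mu$ vanish on it. So there is an exact sequence
\begin{equation}\label{eq:ses}
0\ra H^{*,r}(W,*;L)\ra H^{*,r}(W;L)\ra N^{*,r}\ra0,
\end{equation}
and $\dim H^{*,r}(W;L)=\dim H^{*,r}(W;N)$. Choose $s_j\in H^{j,r}(W;L)$
extending $\rho^j\tau^{r-j}y_0$.

Let $\gamma\colon S^n\ra W$ be the attaching map of the top cell of
$S^{d+1}\times S^2$. Let $Y$ be the $n$-sphere with the antipodal action.
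Collapsing its equator and then applying $\gamma$ gives a $G$-map
\[\omega\colon Y\ra G_+\wedge S^n\ra W.\]
We will show that $\omega^*$ has smaller rank for $L$ than for the constant
system.

\emph{Step 1: the nonequivariant effect of $\gamma$.} Write classes in
$H^*(W,*;\bar L)$ as $uv+zv'$. Here $u$ and $z$ are the fundamental classes of
$S^{d+1}$ and $S^2$, and $v,v'\in\bar N^*$. Since $\bar A^{-1}=0$, the map
$\bar\mu$ is null. Hence $\bar L$ is pulled back from $S^{d+1}$, and extends
over $S^{d+1}\times S^2$. The top cell trivializes $\gamma^*\bar L$, and it
identifies $\gamma^*$ with the coboundary of the triple
$(S^{d+1}\times S^2,W,*)$. The classes $uv$ extend over the product, so their
coboundary is zero. On the classes $zv'$ the coboundary is that of the pair
$(S^{d+1},*)$, multiplied by $z$. Therefore
\begin{equation}\label{eq:whitehead}
\gamma^*(uv+zv')=\iota\,\bar\lambda(v'),
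\end{equation}
where $\iota$ is the fundamental class of $S^n$.

A local system on $G_+\wedge S^n$ consists of its fiber at the base point and a
compatible nonequivariant system on $S^n$. So $L$ becomes constant on
$G_+\wedge S^n$, and therefore on $Y$. We have
\[H^{*,r}(G_+\wedge S^n;L)=N^{*,r}\oplus\iota\,\bar N^*.\]
The pullback of $s\in H^{*,r}(W;L)$ has as first component the value of $s$ at
the base point. If $\bar s$ comes from $H^*(W,*;\bar L)$, the second component
is given by \eqref{eq:whitehead}. On $Y$, whose orbit space is $\R\bP^n$, the
class $\rho^j\tau^{r-j}y_0$ pulls back to $t^jy_0$. The class $\iota\bar y_0$
pulls back to the top class $t^ny_0$.

\emph{Step 2: the rank of $\omega^*$.} A class from $H^{*,r}(W,*;L)$ has first
component zero. Its underlying class has $v'\in\bar B^*$, so its second
component is zero as well. Thus $\omega^*$ kills it.

For $j\geq1$ the class $\bar s_j$ vanishes at the base point, so it comes from
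some $uv+zv'$. The second component $\iota\bar\lambda(v')$ lies in
$\iota\bar B^*$, which is concentrated in degree $n$. If $j>n$ this component is
zero, and also $t^j=0$. So $\omega^*s_j=0$ for $j>n$.

For $j=n$ we have $v'\in\bar N^d=\{0,\bar y_1\}$. Suppose $v'=0$. Then the
restriction of $s_n$ to $S^2$ has zero underlying class, so it equals $\rho s'$
for some $s'\in H^{n-1,r-1}(S^2;L)$. At the base point, the $B$-component of
$s'$ must be $\rho^{d+1}\tau^{w-d-3}y_0$. The coboundary $\mu$ therefore takes
the value of $s'$ at the base point to $\theta y_1\neq0$. This is impossible,
since that value extends over $S^2$. Hence $v'=\bar y_1$, and
\[\omega^*s_n=t^ny_0+t^ny_0=0.\]

By \eqref{eq:ses}, the image of $\omega^*\colon H^{*,r}(W;L)\ra H^{*,r}(Y;L)$
is spanned by the images of $s_0,\dots,s_{n-1}$. Its rank is at most $n$. For
the constant system $N$ the source and target have the same finite dimensions as
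for $L$. But the image then contains $y_0,ty_0,\dots,t^ny_0$, so the rank is at
least $n+1$. The exact sequence of the map $\omega$ gives
\begin{equation}\label{eq:pair}
\dim H^{*,r}(W,Y;L)\geq\dim H^{*,r}(W,Y;N)+2.
\end{equation}

\emph{Step 3: the base.} Let $X$ be the homotopy pushout of
\[W\times S^2\xleftarrow{\ \omega\times1\ }Y\times S^2\longrightarrow Y,\]
where $G$ acts trivially on $S^2$. It has the homotopy type of a finite complex.
Its fixed set $W\times S^2$ is simply connected, and so is $X$, by van Kampen's
theorem. The evident map $X\ra W$ has a section given by a point of $S^2$. For
any local system $L'$ on $W$, the pushout therefore gives
\[H^{p,q}(X;L')=H^{p,q}(W;L')\oplus H^{p-2,q}(W,Y;L').\]
With \eqref{eq:ses} and \eqref{eq:pair}, this proves the inequality. Finally,
$\gamma$ is stably null, so the cofiber of $Y_+\ra W_+$ is stably
$W\vee S^{(n+1)\sigma}$. Hence $H^{*,*}(X)$ is free.
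\end{proof}

\begin{thm}\label{thm:sharp}
Let $N$ be a finite free $R$-module with generators in bidegrees $(p_i,q_i)$.
The following are equivalent.
\begin{enumerate}
\item The generators can be ordered as in \eqref{eq:ordered}.
\item For every local system $L$ with fiber $N$ on an equivariantly
$1$-connected space $X$, there is a strongly convergent spectral sequence
\[H^{*,*}(X)\otimes_{H^{*,*}(pt)}N^{*,*}\Rightarrow H^{*,*}(X;L).\]
\item For all such $L$ and $X$, with $X$ finite, and for all $(p,q)$,
\[\dim H^{p,q}(X;L)\leq\sum_i\dim H^{p-p_i,q-q_i}(X).\]
\end{enumerate}
\end{thm}

\begin{proof}
The proof of Theorem \ref{thm:product} uses only the local system, so (1)
implies (2). Clearly (2) implies (3). Suppose (1) fails. Then $p_i<p_j$ and
$c_i\geq c_j+3$ for some $i$ and $j$. After suspending $N$, these two
generators have bidegrees $(0,0)$ and $(d,w)$ with $d\geq1$ and $w\geq d+3$.
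Apply Proposition \ref{prop:excess} to the summands they generate, and add the
remaining summands as a constant system. The result violates (3).
\end{proof}

To obtain a fibration we must realize $\lambda$ and $\mu$ by maps of spaces. We
do this for $d=2$ and $w=8$. Let $\eta$ be the octonionic Hopf bundle over
$S^8$, with the trivial action, and let $T$ be the Thom space of
$\eta\otimes\sigma$. It has cells of dimensions $8\sigma$ and $8+8\sigma$. Since
$\pi_7^GR=0$, its reduced cohomology is free on classes $y_1$ and $y_2$ of
bidegrees $(8,8)$ and $(16,8)$. The next proof uses the periodicity of stable
cohomotopy over an antipodal sphere, an idea that goes back to Bredon and
Landweber; see \cite{Landweber}.

\begin{lemma}\label{lemma:maps}
Let $\iota_m\in\widetilde H^{m,0}(S^m)$ be the generator. There are stable
$G$-maps $\zeta\colon S^8\ra T$ and $\kappa\colon T\ra S^5$ with
\[\zeta^*y_1=\tau^8\iota_8,\qquad
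\kappa^*\iota_5=\frac{\theta}{\rho^3\tau^3}\,y_1.\]
\end{lemma}

\begin{proof}
Let $\zeta$ be the stable splitting $S^8\ra S^8_+$ followed by the zero
section. The Euler class of $\eta$ is a generator, so $\zeta^*y_1$ is
nonequivariantly nonzero. The only nonzero class in its bidegree is
$\tau^8\iota_8$.

Write $\bO=\mathbb H\oplus\mathbb H$, with product
$(a,b)(a',b')=(aa'-\overline{b'}b,\ b'a+b\overline{a'})$. The group $Sp(1)$
acts by automorphisms, through left multiplication on the second summand. Let
$V_1=\bO$ and $V_2=\bO\otimes\sigma$, regarded as representations of
$G\times Sp(1)$. Multiplication $S(V_1)_+\wedge S^{V_2}\ra S^{V_2}$ is
equivariant, and so is its Hopf construction
\[h\colon S^{V_1}\wedge S^{V_2}\ra\Sigma S(V_1)_+\wedge S^{V_2}
\ra\Sigma S^{V_2}.\]
Let $g$ generate $G$. Restricting $h$ along $g\mapsto(g,1)$ and along
$g\mapsto(g,-1)$ gives elements $h_1\in\pi_7^G$ and $h_2\in\pi^G_{3+4\sigma}$
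of the equivariant stable stems. The space $T$ is the homotopy pushout of the
projection and the multiplication $S(\bO)_+\wedge S^{8\sigma}\ra S^{8\sigma}$.
So $T$ is stably the cofiber of $h_1\colon S^{7+8\sigma}\ra S^{8\sigma}$.

Let $Q=S(4\sigma)$, viewed as $Sp(1)$ with $g$ acting by $-1$, and let
$D=\Hom(Q_+,S^0)$. For any based $(G\times Sp(1))$-space $Z$, the shear
$(a,z)\mapsto(a,az)$ of $Q_+\wedge Z$ is a $G$-homeomorphism over $Q$, from the
first restricted action to the second. It is natural in $Z$. For the source and
the target of $h$, the shears define units in the ring $\pi_\star^GD$. Hence
$h_1=\varepsilon h_2$ in that ring, for a unit $\varepsilon$ of degree
$4-4\sigma$.

Let $\partial\colon D\ra S^{1-4\sigma}$ be the cofiber of the unit $S^0\ra D$,
and put $\beta=\partial(\varepsilon^{-1})\in\pi^G_{8\sigma-5}$. Then
$\beta h_1=\partial(h_2)=0$, because $h_2$ comes from $S^0$. So
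$\beta\colon S^{8\sigma}\ra S^5$ extends to a map $\kappa\colon T\ra S^5$.

The Hurewicz image of $\varepsilon^{-1}$ is a unit of $H^{*,*}(Q)$ in bidegree
$(0,-4)$. It does not come from $H^{0,-4}(pt)$, whose elements are nilpotent.
By exactness, the Hurewicz image of $\beta$ is the nonzero element
$\theta/(\rho^3\tau^3)$ of $H^{-3,-8}(pt)$. This is the coefficient of $y_1$ in
$\kappa^*\iota_5$. The coefficient of $y_2$ lies in $H^{-11,-8}(pt)=0$.
\end{proof}

\begin{thm}\label{thm:nogo}
There is a $G$-fibration $F\ra E\ra X$, where $F$ is a finite
$\mathrm{Rep}(G)$-complex and $X$ is a finite, equivariantly $1$-connected
complex with free cohomology, such that for some $(p,q)$
\[\dim H^{p,q}(E)>
\dim\bigl(H^{*,*}(X)\otimes_{H^{*,*}(pt)}H^{*,*}(F)\bigr)^{p,q}.\]
In particular, no spectral sequence starts from this tensor product and
converges strongly to $H^{*,*}(E)$.
\end{thm}

\begin{proof}
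Choose a representation $U$ with $U^G\neq0$, so large that $\Sigma^U\zeta$ and
$\Sigma^U\kappa$ are represented by based $G$-maps. Let
$F=\Sigma^U(T\vee S^6)$. Extended trivially on the other wedge summand, $\zeta$
and $\Sigma\kappa$ give maps $\Sigma^2F\ra F$ and $\Sigma F\ra F$. These are
elements of $\pi_2$ and $\pi_1$ of the space of based $G$-maps $F\ra F$. That
space is a loop space, since $F$ is a suspension. Adding the identity moves both
elements to the identity component. Use them as clutching functions for a
$G$-fibration over $W=S^3\vee S^2$, with fiber $F$ and with a section.

The local system of this fibration is $R_W\oplus\Sigma^{-U-6}L$. The fiber of
$L$ is free on generators of bidegrees $(0,0)$, $(2,8)$ and $(10,8)$, and $L$
is classified by $\lambda=\zeta^*$ and $\mu=\kappa^*$. By Lemma
\ref{lemma:maps}, Proposition \ref{prop:excess} applies with $d=2$ and $w=8$.
Let $E$ be the pullback of the fibration along the resulting map $X\ra W$. In
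one weight, the total dimension of $H^{*,*}(E)$ exceeds that of the tensor
product by at least $2$. So the stated inequality holds in some bidegree.
\end{proof}

\end{document}
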